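\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[margin=1.1in]{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\theoremstyle{remark}
\newtheorem*{remark}{Remark}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Isom}{Isom}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\rk}{rk}
\newcommand{\id}{\mathrm{id}}
\newcommand{\bM}{\mathbf M}
\newcommand{\cX}{\mathcal X}
\newcommand{\cM}{\mathcal M}
\newcommand{\ZZ}{\mathbb Z}

\title[Automorphism group schemes of simple algebras]{Automorphism group schemes of simple commutative and anticommutative algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

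\begin{abstract}
We prove that every affine group scheme of finite type over an arbitrary field is the automorphism group scheme of a finite dimensional absolutely simple algebra. The algebra can be taken commutative, with an identity and a nondegenerate invariant form, or else anticommutative. The same holds for flat affine group schemes of finite type over $\ZZ$, and we determine which of them occur over any Noetherian ring. A version for algebraic stacks answers a question of Milne on nonneutral tannakian categories.
\end{abstract}

\maketitle

\section{Introduction}

By an \emph{algebra} over a commutative ring $R$ we mean a projective $R$-module $A$ of finite constant rank with a bilinear multiplication, not assumed to be associative. Its automorphisms over all commutative $R$-algebras $R'$ form an affine group scheme $\Aut(A)$, which need be neither smooth nor flat. We call $A$ \emph{absolutely simple} if $A\otimes_R F$ is simple for every field $F$ over $R$. We call it \emph{metrized} if it carries a symmetric bilinear form $b$ that induces an isomorphism $A\to A^*$ and is \emph{invariant}, i.e., $b(xy,z)=b(x,yz)$. Let us say that $A$ is
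\begin{itemize}
\item of \emph{type} $(+)$ if it is absolutely simple, commutative, unital and metrized;
\item of \emph{type} $(-)$ if it is absolutely simple and $x^2=0$ for all $x\in A$.
\end{itemize}
Commutative metrized algebras occur in Griess's construction of the Monster \cite{Gri} and in the realization of $\mathrm E_8$ by Chayet and Garibaldi \cite{CG}. The classical simple Lie algebras are the familiar examples of type $(-)$.

The problem of describing the automorphism groups of simple algebras was posed by Popov \cite{Pop}. Gordeev and Popov \cite{GP} showed that a smooth affine group $G$ over a field $k$ is the reduced automorphism group of an absolutely simple algebra, provided that $k$ is large enough in terms of $G$. Milne \cite{Mi} realized every affine group scheme of finite type as $\Aut(A)$ when $|k|\geqslant 8$; simplicity is not part of his statement. He also treated flat groups over Dedekind domains. There his construction uses eight elements that remain distinct modulo every maximal ideal, which excludes $\ZZ$. The algebras in these two papers are neither commutative nor anticommutative, and have no two-sided identity. For \emph{finite abstract} groups more is known. Simple commutative realizations were found in \cite{CMTV} over large fields, and the restriction on the field has since been removed; see \cite{Cu} and \cite[Theorem 10]{KMV}.

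Our main result has no hypothesis on the field or on the group, and it prescribes the symmetry of the multiplication.

\begin{theorem}\label{T1}
Let $k$ be any field and $G$ any affine group scheme of finite type over $k$. There are $k$-algebras $A^+$ of type $(+)$ and $A^-$ of type $(-)$ such that
\[
\Aut(A^+)\simeq G\simeq \Aut(A^-)
\]
as group schemes over $k$.
\end{theorem}

The proof is elementary and constructs $A^\pm$ from equations for $G$. The least possible dimension of $A^+$ is at most $6d+5$, where $d$ is the least dimension of an arbitrary algebra with automorphism group scheme $G$ (Section 5). Theorem \ref{T1} has the following consequences.

\begin{corollary}\label{C1}
For $A=A^\pm$, the group $G(F)$ is the automorphism group of $A\otimes_kF$ for each field extension $F/k$, and $\mathrm{Lie}(G)$ is the Lie algebra of derivations of $A$.
\end{corollary}

\begin{corollary}\label{C2}
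The group scheme $G$ is the stabilizer, in some $\GL(V)$, of a pair consisting of a nondegenerate symmetric bilinear form and a symmetric trilinear form. If $\operatorname{char}k\neq2,3$, it is thus the stabilizer of one cubic form in an orthogonal group.
\end{corollary}

One would like to replace $k$ by an arbitrary ring. This is impossible, since there are tori without a faithful representation (Section 6). The exact range of validity for flat groups is as follows.

\begin{theorem}\label{T2}
For a flat affine group scheme $G$ of finite type over a Noetherian ring $R$, the following are equivalent:
\begin{enumerate}
\item[(i)] $G\simeq\Aut(A)$ for some algebra $A$ over $R$;
\item[(ii)] $G\simeq\Aut(A^+)\simeq\Aut(A^-)$ for some algebras $A^\pm$ of type $(\pm)$ over $R$;
\item[(iii)] every $G$-module that is finitely generated over $R$ is a quotient of a $G$-module that is finitely generated and projective over $R$.
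\end{enumerate}
The equivalence of {\rm(i)} and {\rm(ii)} holds for every group scheme over every commutative ring.
\end{theorem}

\begin{corollary}\label{C3}
Let $R$ be a regular Noetherian ring of dimension at most $2$, for instance $\ZZ$, any Dedekind domain, or $\ZZ[t]$. Then every flat affine group scheme of finite type over $R$ is the automorphism group scheme of an algebra of type $(+)$, and of an algebra of type $(-)$.
\end{corollary}

Theorem \ref{T2} is a special case of a statement about families. An algebra on an algebraic stack $\cX$ is a vector bundle $\mathcal A$ of constant rank with a multiplication. It is of type $(\pm)$ if all its pullbacks to affine schemes are. Call it \emph{classifying} if the map
\[
\Isom(x,y)\longrightarrow\Isom(x^*\mathcal A,\,y^*\mathcal A)
\]
is bijective for all objects $x,y$ of $\cX$ over any affine scheme. In other words, $\mathcal A$ embeds $\cX$ fully faithfully into the stack of all algebras.

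\begin{theorem}\label{T3}
For a quasi-separated algebraic stack $\cX$ of finite type over a Noetherian ring, the following are equivalent:
\begin{enumerate}
\item[(i)] $\cX$ carries a classifying algebra;
\item[(ii)] $\cX$ carries a classifying algebra of type $(+)$ and one of type $(-)$;
\item[(iii)] the stabilizers of the closed points of $\cX$ are affine, and every coherent sheaf on $\cX$ is a quotient of a vector bundle.
\end{enumerate}
\end{theorem}

Milne deduced from his theorem that a neutral algebraic tannakian category contains an algebra whose automorphisms are those of the fibre functor. He asked whether neutrality can be dropped \cite[Corollary 2 and Question 1]{Mi}. It can, over every field.

\begin{corollary}\label{C4}
Let $\mathsf C$ be an algebraic tannakian category over a field $k$, not necessarily neutral. There is an algebra $X$ in $\mathsf C$ such that, for every fibre functor $\omega$ over a field extension of $k$, the algebra $\omega(X)$ is of type $(+)$ and $\Aut^\otimes(\omega)=\Aut(\omega(X))$. The same holds for type $(-)$.
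\end{corollary}

Several ideas below come from \cite{GP}: the group is first encoded in an auxiliary algebra built from tensor powers, summands are recognized through multiplication by distinguished elements, and simplicity is forced by pairing with a dual space. Passing from a bilinear and a trilinear form to a unital algebra is a standard device, used for example in \cite{CG}. Tensors are also encoded by algebras in the study of isomorphism testing \cite{GQ}. The difference lies in how the summands are recognized. In \cite{GP} and \cite{Mi} they are eigenspaces of one operator, so many scalars are needed. Here the linear form $x\mapsto\tr L_x$ leads to one distinguished element. That element produces as many others as we wish, and their multiplication operators carry the information. The only constants we introduce are $0$ and $\pm1$.

In Section 2 we attach algebras of both types to any algebra with marked linear operators, without changing isomorphisms. In Section 3 we find marked algebras with prescribed isomorphisms. The theorems are proved in Section 4. Section 5 concerns dimensions and finite group schemes. The appendix (Section 6) discusses condition (iii) of Theorem \ref{T2}.

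\medskip
\noindent\emph{Notation, terminology and conventions.}
\begin{itemize}
\item Rings of scalars are commutative, associative and unital. We write $M_{R'}$ for $M\otimes_RR'$, and $M^*$, $U^*$ for the dual of a module and the transpose of a linear map.
\item $L_a$ is left multiplication by $a\in A$, and $\cM(A)$ is the unital subalgebra of $\End_R(A)$ generated by all $L_a$. If $\rk A>1$ and $\cM(A)=\End_R(A)$, then $A$ is absolutely simple, because this equality survives base change.
\item A \emph{marked algebra of length} $m\geqslant0$ is an algebra $M$ with a list of endomorphisms of the underlying module, $\bM=(M;S_1,\dots,S_m)$. An isomorphism $\bM\to\bM'$ is an algebra isomorphism $g$ such that $gS_j=S_j'g$ for all $j$. This defines $\Aut(\bM)$. Classifying marked algebras on a stack are defined as above.
\item For an affine group scheme $G$ over $R$, the coordinate ring is $R[G]$, with comultiplication $\Delta$ and counit $\varepsilon$. A $G$-module is an $R[G]$-comodule.
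\end{itemize}

\section{Simple algebras attached to a marked algebra}

Let $\bM=(M;S_1,\dots,S_m)$ be a marked algebra over a ring $R$. Both constructions of this section start from the modules
\[
P:=M_1\oplus M_2\oplus M_3,\qquad Q:=P\oplus P^*,
\]
where the $M_i$ are copies of $M$. Let $x^{(i)}\in M_i$ be the copy of $x\in M$. For $S\in\End_R(M)$, let $S^{ij}\in\End_R(P)$ send $x^{(j)}$ to $(Sx)^{(i)}$ and kill the other two summands. Put
\begin{equation}\label{U}
U_1:=\id^{12},\quad U_2:=\id^{23},\quad U_3:=\id^{31},\quad U_{3+j}:=S_j^{12}\quad(1\leqslant j\leqslant m).
\end{equation}
All these operators have trace zero, and
\begin{equation}\label{UUU}
\begin{gathered}
U_1U_2U_3=\id^{11},\quad U_2U_3U_1=\id^{22},\quad U_3U_1U_2=\id^{33},\\
U_3U_2U_1=U_1U_3U_2=U_2U_1U_3=0.
\end{gathered}
\end{equation}
Let $\nu:P\times P\to P$ be the bilinear map with $\nu(x^{(1)},y^{(2)})=(xy)^{(3)}$ that vanishes on $M_i\times M_j$ for $(i,j)\ne(1,2)$. Primes refer to the same objects for a second marked algebra $\bM'$ of length $m$.

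\begin{lemma}\label{L1}
Let $h:P\to P'$ be a module isomorphism such that $hU_j=U_j'h$ for all $j$. Then $h=g\oplus g\oplus g$, where $g:M\to M'$ is a module isomorphism and $gS_j=S'_jg$ for all $j$.
\end{lemma}

\begin{proof}
By \eqref{UUU}, $h$ intertwines the projections onto the three summands, so it is block diagonal. The relations for $U_1$ and $U_2$ show that the three blocks are equal. The relation for $U_{3+j}$ then reads $gS_j=S_j'g$.
\end{proof}

\subsection*{Algebra $A^+(\bM)$}
Put $s:=m+4$ and
\[
A^+(\bM):=R1\oplus Rf_1\oplus\dots\oplus Rf_s\oplus Q.
\]
Let $b$ be the symmetric bilinear form for which $1,f_1,\dots,f_s$ are orthonormal and orthogonal to $Q$, and
\[
b(p+\xi,\,p'+\xi')=\xi(p')+\xi'(p)\qquad(p,p'\in P,\ \xi,\xi'\in P^*).
\]
It identifies $A^+(\bM)$ with its dual. Define self-adjoint operators of trace zero on $Q$ by
\[
T_1:=0,\qquad T_{j+1}:=U_j\oplus U_j^*\quad(1\leqslant j\leqslant m+3).
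\]
Define a symmetric trilinear form $c$ and a commutative product $*$ on $Q$ as follows: for $q_i=p_i+\xi_i$,
\[
c(q_1,q_2,q_3):=\sum_{\pi\in\mathfrak S_3}\xi_{\pi(3)}\bigl(\nu(p_{\pi(1)},p_{\pi(2)})\bigr),\qquad b(q_1*q_2,q_3):=c(q_1,q_2,q_3).
\]
Among the six summands $M_i$, $M_i^*$ of $Q$, the form $c$ can be nonzero only on the triple $M_1,M_2,M_3^*$, taken in some order. No two members of this triple are dual to each other. Hence all diagonal blocks of the operator $q'\mapsto q*q'$ vanish, and
\begin{equation}\label{trstar}
\tr(q'\mapsto q*q')=0\quad\text{for all } q\in Q.
\end{equation}

Put $\eta_1:=1$, $\eta_j:=-1$ for $j\geqslant 2$, and $f_{s+1}:=0$. We give $A^+(\bM)$ the commutative multiplication with identity $1$ such that, for $q,q'\in Q$,
\begin{equation}\label{plus}
\begin{aligned}
f_j^2&=1+\eta_jf_j+f_{j+1} &&(1\leqslant j\leqslant s),\\
f_jf_{j+1}&=f_j &&(1\leqslant j<s),\\
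f_if_j&=0 &&(|i-j|\geqslant2),\\
f_jq&=T_jq,\\
qq'&=b(q,q')1+\textstyle\sum_jb(T_jq,q')f_j+q*q'.
\end{aligned}
\end{equation}

\begin{proposition}\label{P1}
The algebra $A=A^+(\bM)$ is of type $(+)$. The form $b$ is invariant, and every invariant bilinear form $\beta$ on $A$ equals $\beta(1,1)\,b$.
\end{proposition}

\begin{proof}
We read off the values of $b(xy,z)$ from \eqref{plus}. In each case they do not depend on the order of the three arguments.
\begin{itemize}
\item If one argument is $1$, the value is $b$ of the other two.
\item On $f_i,f_j,f_l$ it is $\eta_j$ if $i=j=l$, it is $1$ if the indices are $a,a,a+1$ in some order, and it is $0$ otherwise.
\item On $f_i,f_j,q$ it is $0$; on $f_j,q,q'$ it is $b(T_jq,q')$; on $Q\times Q\times Q$ it is $c$.
\end{itemize}
Thus $b$ is invariant. So each $L_x$ is self-adjoint, and $\cM(A)$ is closed under taking adjoints.

Let $E(y,z)$ denote the operator $x\mapsto b(z,x)y$; its adjoint is $E(z,y)$. For $x=\alpha_01+\sum_j\alpha_jf_j+q$ we have
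\[
f_sx=\alpha_0f_s+\alpha_{s-1}f_{s-1}+\alpha_s(1-f_s)+T_sq.
\]
Since $s\geqslant4$ and $T_1=0$, multiplication by $f_1$ kills $f_s$, $f_{s-1}$ and $Q$. Hence $L_{f_1}L_{f_s}=E(f_1,f_s)$. It follows that $\cM(A)$ contains, successively,
\begin{gather*}
E(f_s,f_1)E(f_1,f_s)=E(f_s,f_s),\qquad (L_{f_s}+\id)E(f_s,f_s)=E(1,f_s),\\
E(1,f_s)E(f_s,1)=E(1,1),\qquad L_yE(1,1)L_z=E(y,z)\quad(y,z\in A).
\end{gather*}
The last operators span $\End_R(A)$. So $\cM(A)=\End_R(A)$, and $A$ is absolutely simple.

Finally, write $\beta(x,y)=b(\Theta x,y)$ with $\Theta\in\End_R(A)$. Invariance of $\beta$ and $b$ shows that $\Theta$ commutes with every $L_y$, hence with all of $\End_R(A)$. Therefore
\[
\Theta x=\Theta E(x,1)1=E(x,1)\Theta1=\beta(1,1)x.\qedhere
\]
\end{proof}

An isomorphism $g:\bM\to\bM'$ induces an isomorphism $A^+(g):A^+(\bM)\to A^+(\bM')$. It fixes $1$ and the $f_j$, acts on $P$ by $g\oplus g\oplus g$, and acts on $P^*$ by the inverse transpose. The construction commutes with base change.

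\begin{proposition}\label{P2}
The map $g\mapsto A^+(g)$ is a bijection from $\Isom(\bM,\bM')$ onto the set of algebra isomorphisms $A^+(\bM)\to A^+(\bM')$.
\end{proposition}

\begin{proof}
Injectivity is clear. Let $\sigma:A^+(\bM)\to A^+(\bM')$ be an algebra isomorphism. Then $\sigma(1)=1$, and by Proposition \ref{P1} the form $b'(\sigma x,\sigma y)$ equals $b(x,y)$. Hence $\sigma$ respects the linear form
\[
\tau(x):=\tr L_x-b(1,x)\tr L_1.
\]

Let us compute $\tau$. Clearly $\tau(1)=0$. For $q\in Q$, the operator $L_q$ maps $1$ and the $f_j$ into $Q$, so $\tau(q)=0$ by \eqref{trstar}. The trace of $L_{f_j}$ receives $\eta_j$ from $f_j$, it receives $1$ from $f_{j-1}$ if $j\geqslant2$, and it receives $\tr T_j=0$ from $Q$. There are no other contributions. Thus $\tau(f_1)=1$ and $\tau(f_j)=0$ for $j\geqslant2$. In other words,
\[
\tau(x)=b(f_1,x).
\]
It follows that $\sigma(f_1)=f_1$. As $f_{j+1}=f_j^2-1-\eta_jf_j$, induction gives $\sigma(f_j)=f_j$ for all $j$.

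Taking orthogonal complements we get $\sigma(Q)=Q'$, and then $\sigma T_j=T_j'\sigma$ on $Q$. By \eqref{UUU}, the operator
\[
T_2T_3T_4+T_3T_4T_2+T_4T_2T_3
\]
is the projection of $Q$ onto $P$ along $P^*$. So $\sigma(P)=P'$ and $\sigma(P^*)=P'^*$. By Lemma \ref{L1}, $\sigma|_P=g\oplus g\oplus g$, where $g$ intertwines the marked operators. Since $\sigma$ is an isometry, $\sigma|_{P^*}$ is the inverse transpose of $\sigma|_P$.

The submodule $P$ is totally isotropic and stable under the $T_j$. Hence \eqref{plus} gives $x^{(1)}y^{(2)}=(xy)^{(3)}$. Applying $\sigma$, we find $g(x)g(y)=g(xy)$. So $g\in\Isom(\bM,\bM')$ and $\sigma=A^+(g)$.
\end{proof}

\subsection*{Algebra $A^-(\bM)$}
We now reuse the letters $s$ and $T_j$. Let $s$ be the even one of the numbers $m+3$, $m+4$; then $s\geqslant4$. Put $U_{m+4}:=0$, and let $T_j:=U_j\oplus0\in\End_R(Q)$ for $1\leqslant j\leqslant s$. Put
\[
B:=Ru\oplus Rv\oplus Rf_1\oplus\dots\oplus Rf_s\oplus Q,\qquad A^-(\bM):=Re\oplus B.
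\]
We endow $B$ with three structures.

First, $\omega$ is the alternating form for which $B$ is the orthogonal sum of $Q$ and the planes spanned by $u,v$ and by $f_{2i-1},f_{2i}$, with
\[
\omega(u,v)=\omega(f_{2i-1},f_{2i})=1,\qquad\omega(p+\xi,\,p'+\xi')=\xi'(p)-\xi(p').
\]
It identifies $B$ with its dual.

Second, $D\in\End_R(B)$ is given by
\[
Du=u,\quad Dv=0,\quad Df_j=f_{j+1}\ \ (j<s),\quad Df_s=f_1,\quad D(p+\xi)=p-\xi.
\]
Its trace is $1$.

Third, $\circ:B\times B\to B$ is the alternating bilinear map such that
\begin{equation}\label{circ}
\begin{gathered}
f_1\circ f_2=f_3,\qquad f_1\circ f_3=u,\qquad f_2\circ f_3=v,\\
f_i\circ f_j=0\ \text{ if }\max(i,j)>3,\qquad u\circ B=v\circ B=0,\\
f_j\circ q=T_jq,\qquad (p+\xi)\circ(p'+\xi')=\nu(p,p')-\nu(p',p).
\end{gathered}
\end{equation}

The multiplication of $A^-(\bM)$ is defined by
\begin{equation}\label{minus}
e^2=0,\qquad ex=-xe=Dx,\qquad xy=\omega(x,y)e+x\circ y\qquad(x,y\in B).
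\end{equation}

\begin{proposition}\label{P3}
The algebra $A=A^-(\bM)$ is of type $(-)$.
\end{proposition}

\begin{proof}
All squares vanish by \eqref{minus}. For $x\in B$ we have
\[
L_ue=-u,\quad L_ux=\omega(u,x)e,\qquad L_ve=0,\quad L_vx=\omega(v,x)e.
\]
Hence $\Pi:=L_vL_u$ is the projection onto $Re$ along $B$. For $x\in B$, the operator $\Pi L_x$ kills $e$ and sends $y\in B$ to $\omega(x,y)e$. So $\cM(A)$ contains all linear maps $A\to Re$.

Let $I$ be the set of all $a\in A$ such that, for every $\lambda\in A^*$, the operator $y\mapsto\lambda(y)a$ belongs to $\cM(A)$. This is an ideal, and we have just seen that $e\in I$. So $I$ contains $eB=DB$, which contains $u$, the $f_j$ and $Q$. It also contains $v=f_2f_3$. Thus $I=A$, and $\cM(A)=\End_R(A)$.
\end{proof}

An isomorphism $g:\bM\to\bM'$ induces an isomorphism $A^-(g)$ that fixes $e,u,v$ and the $f_j$, and acts on $Q$ as before. This construction also commutes with base change.

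\begin{proposition}\label{P4}
The map $g\mapsto A^-(g)$ is a bijection from $\Isom(\bM,\bM')$ onto the set of algebra isomorphisms $A^-(\bM)\to A^-(\bM')$.
\end{proposition}

\begin{proof}
Only surjectivity needs proof. Let $\sigma$ be an algebra isomorphism. It respects the linear form $t(a):=\tr L_a$.

We have $t(e)=\tr D=1$. For $x\in B$, the number $t(x)$ is the trace of $y\mapsto x\circ y$ on $B$, and we claim that it is zero. For $x=u,v$ the operator is zero. For $x=f_j$ it has zero diagonal on the span of $u,v,f_1,\dots,f_s$, and it equals $T_j$ on $Q$. For $x\in Q$ it maps the $f_j$ into $Q$, maps $M_1\oplus M_2$ into $M_3$, and kills $u$, $v$, $M_3$ and $P^*$. This proves the claim.

Thus $B=\ker t$. The bilinear form $t(aa')$ restricts to $\omega$ on $B$, and its radical is $Re$. Hence $\sigma(B)=B'$ and $\sigma(e)=e$. By \eqref{minus}, $\sigma$ respects $\omega$, $D$ and $\circ$.

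Locally on $\operatorname{Spec}R$ choose a symplectic basis $x_i,y_i$ of $B$. The element $\sum_i x_i\wedge y_i\in\Lambda^2B$ does not depend on this choice. Indeed, its image $\sum_i(x_i\otimes y_i-y_i\otimes x_i)$ under the injection $\Lambda^2B\to B\otimes B$ is the tensor determined by the inverse of $\omega$. So $\sigma$ respects the element $\sum_i x_i\circ y_i$. We compute it using the pairs $(u,v)$ and $(f_{2i-1},f_{2i})$, together with a basis of $P$ and its dual basis. By \eqref{circ}, the result is $f_1\circ f_2=f_3$.

So $\sigma(f_3)=f_3$. Applying powers of $D$ gives $\sigma(f_j)=f_j$ for all $j$, and then \eqref{circ} gives $\sigma(u)=u$ and $\sigma(v)=v$. Therefore $\sigma(Q)=Q'$, and $\sigma T_j=T'_j\sigma$ on $Q$. The operator $T_1T_2T_3+T_2T_3T_1+T_3T_1T_2$ is the projection onto $P$ along $P^*$. By Lemma \ref{L1}, $\sigma|_P=g\oplus g\oplus g$, where $g$ intertwines the marked operators. Since $\sigma$ respects $\omega$, it acts on $P^*$ by the inverse transpose. Finally, $x^{(1)}y^{(2)}=(xy)^{(3)}$ in $A^-(\bM)$, so $g$ is multiplicative.
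\end{proof}

Applying Propositions \ref{P2} and \ref{P4} over every $R$-algebra, we obtain isomorphisms of group schemes
\begin{equation}\label{AutAut}
\Aut(A^+(\bM))\simeq\Aut(\bM)\simeq\Aut(A^-(\bM)).
\end{equation}

\section{Marked algebras with prescribed isomorphisms}

We begin with a group over a field, where everything is explicit.

\subsection*{Marked algebra $\bM(G,r)$}
Let $G$ be a closed subgroup scheme of $\GL_n$ over a field $k$. Choose $r\geqslant1$ such that the ideal of $G$ in $k[\GL_n]$ is generated by polynomials of degree at most $2r$ in the matrix entries $x_{ij}$. Let $C_i\subseteq k[G]$ be the space of restrictions of the polynomials of degree at most $i$. Then $\Delta C_i\subseteq C_i\otimes C_i$, and $C_{2r}$ is spanned by the products of two elements of $C_r$.

On the external direct sum $M:=C_r\oplus C_{2r}$ define a multiplication and operators by
\[
(p,p')(q,q'):=(0,pq),\qquad J(p,p'):=(0,p),\qquad S_\xi(p,p'):=\bigl((\xi\otimes\id)\Delta p,\,0\bigr),
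\]
where $\xi\in C_r^*$. Let $\bM(G,r)$ be $M$ marked by $J$ and by the $S_\xi$ with $\xi$ running through a basis of $C_r^*$.

For a $k$-algebra $R$ and $g\in G(R)$, the right translation $\rho(g)=(\id\otimes g)\Delta$ is an algebra automorphism of $k[G]_R$. It preserves each $(C_i)_R$, and it commutes with $(\xi\otimes\id)\Delta$ by coassociativity. This gives a homomorphism $\rho:G\to\Aut(\bM(G,r))$.

\begin{proposition}\label{P5}
The homomorphism $\rho$ is an isomorphism.
\end{proposition}

\begin{proof}
The matrix entries of $g$ are the scalars $\varepsilon(\rho(g)x_{ij})$, so $\rho$ is injective on $R$-points.

Let $\sigma$ be an automorphism of $\bM(G,r)_R$. It commutes with $S_\xi$ for all $\xi$, in particular with $S_\varepsilon$, which is the projection onto the first summand. Hence $\sigma=\sigma_1\oplus\sigma_2$. Compatibility with $J$ and with the multiplication means that $\sigma_2$ extends $\sigma_1$ and that $\sigma_2(pq)=\sigma_1(p)\sigma_1(q)$ for $p,q\in C_r$. So the linear form $\varphi:=\varepsilon\sigma_2$ on $(C_{2r})_R$ satisfies
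\begin{equation}\label{mult}
\varphi(pq)=\varphi(p)\varphi(q)\qquad(p,q\in C_r).
\end{equation}
On $(C_r)_R$ we have $\xi\sigma_1=\varepsilon S_\xi\sigma_1=\varepsilon\sigma_1S_\xi=(\xi\otimes\varphi)\Delta$ for every $\xi$. Therefore
\begin{equation}\label{transl}
\sigma_1=(\id\otimes\varphi)\Delta.
\end{equation}
In particular $\sigma_1(1)=\varphi(1)1$, so $\varphi(1)$ is a unit. It is idempotent by \eqref{mult}, whence $\varphi(1)=1$.

Put $g:=(\varphi(x_{ij}))$. By \eqref{transl}, $\sigma_1(x_{ij})=\sum_lx_{il}g_{lj}$. If $\tilde g$ is the matrix obtained in the same way from $\sigma^{-1}$, then applying $\varepsilon\sigma_1^{-1}$ to this equality gives $\tilde gg=1$. Thus $g\in\GL_n(R)$.

A monomial of degree $d$, where $2\leqslant d\leqslant2r$, is a product of two monomials of degree at most $r$ and less than $d$. So \eqref{mult} and induction give $\varphi(p|_G)=p(g)$ for every polynomial $p$ of degree at most $2r$. Taking for $p$ the equations of $G$, we get $g\in G(R)$. Now \eqref{transl} says that $\sigma_1=\rho(g)$. As $C_{2r}$ is spanned by products, $\sigma_2=\rho(g)$ as well.
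\end{proof}

\subsection*{Marked algebra of a quotient stack}
Let now $R$ be any ring, and let $Y$ be a quasi-affine scheme of finite type over $R$ with a left action of $\GL_n$, $n\geqslant 1$. Let $V=\ZZ^n$ be the standard $\GL_n$-module over $\ZZ$. By a \emph{tower} we mean a list $W_0=\ZZ$, $W_1=V$, $W_2,\dots,W_l$ of $\GL_n$-modules, free of finite rank over $\ZZ$, in which each $W_j$ with $j\geqslant2$ is given in one of two ways:
\begin{enumerate}
\item[(a)] by an equivariant surjection $\beta_j:W_a\otimes W_{a'}\to W_j$, where $a,a'<j$;
\item[(b)] as the dual of $W_a$ for some $a<j$; then $\beta_j:W_a\otimes W_j\to W_0$ denotes the canonical pairing.
\end{enumerate}

\begin{lemma}\label{L2}
There are a tower and finitely many equivariant morphisms $w_i$ from $Y$ to the affine spaces of members $W_{j(i)}$ of the tower, such that for every $R$-algebra $R'$ the $w_i$ separate the elements of $Y(R')$.
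\end{lemma}

\begin{proof}
Since $Y$ is quasi-affine and of finite type, finitely many functions $\phi_i\in\mathcal O(Y)$ define an immersion of $Y$ into an affine space over $R$. The functions $(g,y)\mapsto\phi_i(gy)$ lie in $\mathcal O(\GL_n\times Y)=\ZZ[\GL_n]\otimes\mathcal O(Y)$. So, for suitable $d,e\geqslant0$, they all lie in $W\otimes\mathcal O(Y)$, where
\[
W:={\det}^{-e}\cdot\{\text{polynomials in the }x_{ij}\text{ of degree at most }d\}.
\]
Here $W\otimes R'$ injects into $R'[\GL_n]$ for any ring $R'$, because $\det$ is not a zero divisor in $R'[x_{ij}]$.

We thus obtain morphisms $\Phi_i$ from $Y$ to the affine space of $W$, given by $\Phi_i(y)(g)=\phi_i(gy)$. They are equivariant if $\GL_n$ acts on $W$ by right translations. They separate points, since $\Phi_i(y)(1)=\phi_i(y)$.

Under right translations, the entries of each row of $(x_{ij})$ span a copy of $V$. Hence $W$ is the direct sum of the modules
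\[
\Sym^{d_1}V\otimes\dots\otimes\Sym^{d_n}V\otimes\bigl((\Lambda^nV)^*\bigr)^{\otimes e},\qquad d_1+\dots+d_n\leqslant d.
\]
All of these can be included in one tower, because $\Sym^{a+1}V$ and $\Lambda^{a+1}V$ are quotients of $\Sym^aV\otimes V$ and $\Lambda^aV\otimes V$. Take for the $w_i$ all the components of all the $\Phi_i$.
\end{proof}

\begin{proposition}\label{P6}
The stack $[Y/\GL_n]$ carries a classifying marked algebra.
\end{proposition}

\begin{proof}
Take a tower and morphisms $w_i$ as in Lemma \ref{L2}. Let $\beta_0:W_0\otimes W_0\to W_0$ be the multiplication of $\ZZ$. Give $M:=\bigoplus_jW_j$ the multiplication $\beta_0+\beta_2+\dots+\beta_l$, each term being extended by zero. The largest index among the two sources and the target of $\beta_j$ is $j$. So different $\beta_j$ are different components of this multiplication.

For $y\in Y(R')$, let $\bM_y$ be the algebra $M_{R'}$ marked by the following operators: the projections onto the summands $(W_j)_{R'}$, and the operators $S_i(y)$ that send $1\in W_0$ to $w_i(y)$ and kill $W_j$ for $j>0$. The multiplication and the projections are $\GL_n$-invariant, and $S_i(gy)=gS_i(y)g^{-1}$. So the $\bM_y$ form an equivariant family on $Y$, that is, a marked algebra on $[Y/\GL_n]$.

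Every object of $[Y/\GL_n]$ comes locally from a point of $Y$, and isomorphisms form sheaves. It therefore suffices to prove that, for $y,y'\in Y(R')$, the map
\[
\{g\in\GL_n(R')\mid gy=y'\}\longrightarrow\Isom(\bM_y,\bM_{y'})
\]
is bijective. It is injective because $W_1=V$.

Let $h:\bM_y\to\bM_{y'}$ be an isomorphism. It commutes with the projections, so $h=\bigoplus_j h_j$ and $h$ respects each $\beta_j$. The scalar $h_0$ is a unit, and it is idempotent because of $\beta_0$. So $h_0=1$. Put $g:=h_1\in\GL_n(R')$.

We show by induction that $h_j$ is the action of $g$ on $(W_j)_{R'}$. In case (a), we have $h_j\beta_j=\beta_j(g\otimes g)=g\beta_j$, and $\beta_j$ stays surjective over $R'$. In case (b), $h_j$ is the inverse transpose of $h_a$, since $h_0=1$. This completes the induction.

Finally, evaluating $hS_i(y)=S_i(y')h$ at $1\in W_0$ gives $w_i(gy)=w_i(y')$ for all $i$. Hence $gy=y'$.
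\end{proof}

\section{Proofs of Theorems 1--3 and their corollaries}

\begin{proof}[Proof of Theorem \ref{T1}]
Embed $G$ as a closed subgroup scheme of some $\GL_n$. Its ideal is finitely generated, and after multiplication by powers of $\det$ the generators are polynomials. So $\bM(G,r)$ is defined for large $r$. Put $A^\pm:=A^\pm(\bM(G,r))$. These algebras have the required types by Propositions \ref{P1} and \ref{P3}. Their automorphism group schemes are isomorphic to $G$ by \eqref{AutAut} and Proposition \ref{P5}.
\end{proof}

\begin{proof}[Proof of Corollaries \ref{C1} and \ref{C2}]
For Corollary \ref{C1}, take points with values in $F$ and in the dual numbers. For Corollary \ref{C2}, note that by Proposition \ref{P1} all automorphisms of $A^+$, over any $k$-algebra, preserve $b$. An isometry of $b$ is an automorphism if and only if it preserves the symmetric trilinear form $b(xy,z)$. When $6$ is invertible, these two forms are equivalent by polarization to a quadratic and a cubic form.
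\end{proof}

For the remaining statements we use the following theorem of Gross \cite[Theorem A]{Gro}, which extends results of Thomason \cite{Th} and Totaro \cite{To}.

\begin{quote}
\emph{A quasi-compact and quasi-separated algebraic stack is isomorphic to $[Y/\GL_n]$ for some quasi-affine scheme $Y$ if and only if its closed points have affine stabilizers and every quasi-coherent sheaf of finite type on it is a quotient of a vector bundle.}
\end{quote}

\begin{proof}[Proof of Theorem \ref{T3}]
Let $R$ be the base ring. Clearly (ii) implies (i).

Assume (iii). Then $\cX=[Y/\GL_n]$ with $Y$ quasi-affine. We may suppose that $n\geqslant1$, since $Y=[(Y\times\GL_1)/\GL_1]$. As $Y\to\cX$ is a $\GL_n$-torsor, $Y$ is of finite type over $R$, and the action is defined over $R$. By Proposition \ref{P6}, $\cX$ carries a classifying marked algebra. The constructions $A^\pm$ are functorial for isomorphisms and commute with base change, so they can be applied to it. By Propositions \ref{P1}--\ref{P4}, the resulting algebras on $\cX$ are classifying and of type $(\pm)$. This is (ii).

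Assume (i), and let $\mathcal A$ be a classifying algebra of rank $N$. Let $Y$ be its frame bundle, so that $\cX=[Y/\GL_N]$. An object of $Y$ is an object $x$ of $\cX$ together with a basis of $x^*\mathcal A$. Taking structure constants gives a morphism $Y\to\mathbb A^{N^3}_R$ of finite type. Since $\mathcal A$ is classifying, there is exactly one isomorphism between two objects of $Y$ if their structure constants agree, and there is none otherwise. So $Y$ is an algebraic space and the morphism is a monomorphism. In particular it is separated and quasi-finite. A representable, separated, quasi-finite morphism is quasi-affine \cite[Th\'eor\`eme A.2]{LMB}. Thus $Y$ is a quasi-affine scheme, and (iii) follows from Gross's theorem.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T2}]
An algebra is a marked algebra of length $0$. So \eqref{AutAut} and Propositions \ref{P1} and \ref{P3} prove the equivalence of (i) and (ii), with no assumption on $R$ or $G$.

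Under the stated assumptions, the classifying stack $BG$ is algebraic, of finite type over $R$, and has affine diagonal. Its coherent sheaves are the $G$-modules that are finitely generated over $R$. An algebra on $BG$ is an $R$-algebra $A$ with a homomorphism $G\to\Aut(A)$. Since all torsors are locally trivial for the fppf topology, this algebra is classifying exactly when the homomorphism is an isomorphism. The equivalence of (i) and (iii) is therefore Theorem \ref{T3} for $\cX=BG$.
\end{proof}

Corollary \ref{C3} follows from Theorem \ref{T2} and Proposition \ref{P8} of the appendix.

\begin{proof}[Proof of Corollary \ref{C4}]
Let $\mathcal G$ be the gerbe of fibre functors of $\mathsf C$. It has affine diagonal. The category $\mathsf C$ is equivalent to the tensor category of vector bundles on $\mathcal G$, and $\omega(X)$ is the pullback of $X$ along the object $\omega$ of $\mathcal G$ \cite[Th\'eor\`eme 1.12]{De}. As $\mathsf C$ is algebraic, $\mathcal G$ is an algebraic stack of finite type over $k$ \cite[Proposition 3.1]{BV}. It has a faithfully flat cover by the spectrum of a finite extension of $k$, so every coherent sheaf on it is a vector bundle. Thus condition (iii) of Theorem \ref{T3} holds. Take for $X$ a classifying algebra of the desired type.
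\end{proof}

\section{Dimensions; finite group schemes}

The definitions of Section 2 give, for a marked algebra of length $m$,
\begin{equation}\label{rank}
\rk A^+(\bM)=6\rk M+m+5,\qquad\rk A^-(\bM)\leqslant6\rk M+m+7.
\end{equation}
Take $m=0$. If $G$ is the automorphism group scheme of some algebra of rank $d$, then it is that of an algebra of type $(+)$ of rank $6d+5$, and of an algebra of type $(-)$ of rank $6d+7$. So, for each individual $G$, imposing either type changes the least possible rank by at most a bounded factor.

For $G\subseteq\GL_n$ and $r$ as in Section 3, the marked algebra $\bM(G,r)$ has length $\dim C_r+1$. The algebra $A^+$ in the proof of Theorem \ref{T1} therefore has dimension
\[
7\dim C_r+6\dim C_{2r}+6\ \leqslant\ 13\binom{n^2+2r}{2r}+6.
\]
For finite group schemes there is a shorter construction, valid over any base.

\begin{proposition}\label{P7}
Let $G$ be a finite locally free group scheme of order $d$ over any ring $R$. Then $G\simeq\Aut(A^\pm)$ for some algebras $A^\pm$ of type $(\pm)$. If $R[G]$ is a free module, one can take $\rk A^+=7d+5$ and $\rk A^-\leqslant7d+7$.
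\end{proposition}

\begin{proof}
Mark the algebra $R[G]$ by the operators $S_\xi=(\xi\otimes\id)\Delta$, where $\xi$ runs through a finite generating set of the module $R[G]^*$. Right translations are automorphisms of this marked algebra, and they form a faithful action. Conversely, let $\sigma$ be an automorphism over $R'$. Then $g:=\varepsilon\sigma$ is a homomorphism of unital algebras, so $g\in G(R')$. The computation leading to \eqref{transl} gives $\sigma=(\id\otimes g)\Delta$. Now apply \eqref{AutAut} and \eqref{rank}.
\end{proof}

\begin{remark}
Linear growth in $d$ cannot be avoided: for a prime $p$, the group $\ZZ/p\ZZ$ has no faithful representation over $\mathbb Q$ of dimension less than $p-1$. The constants $6$ and $7$ are not claimed to be optimal.
\end{remark}

\section{Appendix}

We first verify condition (iii) of Theorem \ref{T2} over regular rings of small dimension. The statement is not new in substance. The Dedekind case is due to Serre \cite{Se}, and the argument with reflexive hulls in dimension $2$ goes back to Thomason \cite{Th} and Gabber \cite[VI$_{\mathrm B}$, 13.2]{SGA3}. We include a proof in the form needed here.

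\begin{proposition}\label{P8}
Let $R$ be a regular Noetherian ring of dimension at most $2$, and let $G$ be a flat affine group scheme over $R$. Then condition {\rm(iii)} of Theorem {\rm\ref{T2}} holds.
\end{proposition}

\begin{proof}
We may assume that $R$ is a domain. Let $H=R[G]$, with $G$ acting by right translations. Since $H$ is flat and $R$ is Noetherian, every $G$-module is the union of its $G$-submodules that are finitely generated over $R$ \cite[\S1]{Se}.

Let $C$ be such a submodule of $H$. By flatness, $C^*$ and $C^{**}$ are $G$-modules, and
\[
\Hom_R(C,H)=C^*\otimes H=C^{***}\otimes H=\Hom_R(C^{**},H).
\]
So the inclusion of $C$ extends to a map $C^{**}\to H$. This map is injective and equivariant: both properties hold over the fraction field, and $C^{**}$ and $H\otimes H$ are torsion free. A finitely generated reflexive module over $R$ is projective, because $R$ is regular of dimension at most $2$. Hence $H$ is the directed union of its $G$-submodules that are finitely generated and projective over $R$.

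Let $E$ be a $G$-module and $x\in E$. The function $g\mapsto g^{-1}x$ is an element of $E\otimes H$ that is invariant under the diagonal action. Tensor products and invariants commute with directed limits. So this element comes from an invariant element of $E\otimes C$, for some finitely generated projective $G$-submodule $C\subseteq H$. That is a $G$-homomorphism $C^*\to E$, and it sends $\varepsilon|_C$ to $x$. If $E$ is finitely generated, take the direct sum of these maps over a finite set of generators.
\end{proof}

Some condition on $R$ or $G$ is necessary in Corollary \ref{C3}, as a classical example of Grothendieck shows; see \cite[X, 1.6]{SGA3} and \cite{Gi}. An affine nodal cubic over $\mathbb C$ has a connected \'etale cover with group $\ZZ$, namely an infinite chain of lines. Twist $\mathbb G_m^2$ along this cover by the matrix $\left(\begin{smallmatrix}1&1\\0&1\end{smallmatrix}\right)$. The weights of a representation of the resulting torus on a vector bundle form a finite subset of $\ZZ^2$ that is stable under this matrix. They therefore lie in its fixed line, and the representation is not faithful. So this torus is not $\Aut(A)$ for any algebra $A$.

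In general, the conditions of Theorem \ref{T2} imply that $G$ is a closed subgroup scheme of some $\GL_n$. We do not decide here whether, for flat $G$ over an arbitrary Noetherian ring, such an embedding already implies them.

\end{document}
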